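\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\phi}{\varphi}
\newcommand{\M}[1]{\mathbf{M}_{#1}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{$C^*$-stability of crystallographic and virtually free groups by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eilers, Shulman and S\o rensen determined which crystallographic groups are stable in the operator norm, and showed that finitely generated virtually free groups are $C^*$-stable. We give a short, self-contained proof of these results. A single argument, using only the presence of a reflection or glide reflection, covers all twelve matricially stable wallpaper groups. We need no $K$-theory, noncommutative CW complexes or graphs of groups, and Lin's theorem on almost commuting matrices is proved on the way.
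\end{abstract}

\tableofcontents

\section{Introduction}

A system of equations is called stable when its approximate solutions lie near exact ones. For matrices in the operator norm, with estimates independent of the dimension, this is delicate even for the equation $xy=yx$. It is stable for self-adjoint contractions, by a theorem of Lin (\cite{Lin}), and unstable for unitaries, by an example of Voiculescu (\cite{Voi}).

Voiculescu's example says that the group $\ZZ^2$ is not stable. Eilers, Shulman and S\o rensen (\cite{ESS}) took up the question for general discrete groups, and found that many groups containing $\ZZ^2$ with finite index are stable nevertheless. We collect their main results in one statement. (The terminology is recalled in Section \ref{sec:prelim}.)

\begin{theorem}[{\cite[Sections 3.1, 3.3, 4.1]{ESS}}]\label{main}
Let $G$ be a finitely generated group.
\begin{enumerate}[(i)]
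\item If $G$ is virtually free, then it is $C^*$-stable.
\item If $G$ is virtually $\ZZ^m$, then it is not weakly $C^*$-stable when $m\ge2$, and not matricially stable when $m\ge3$.
\item If $G$ is a wallpaper group, then it is matricially stable if and only if it contains a reflection or a glide reflection, that is, if and only if it is none of $\mathfrak{p1},\mathfrak{p2},\mathfrak{p3},\mathfrak{p4},\mathfrak{p6}$.
\end{enumerate}
In particular all three properties are decided for every crystallographic group.
\end{theorem}

The deepest part is the positive half of (iii). Its proof in \cite{ESS} takes from \cite{Yang} a noncommutative CW structure on each of the twelve group $C^*$-algebras, compares the $K$-groups of the skeleta, and applies the lifting theorem of Eilers, Loring and Pedersen for two-dimensional complexes (\cite[8.2.2]{ELP}). A remark in \cite{ESS}, credited to Thom, identifies orientation as the reason for the dichotomy, but no proof is given on that basis. Later work has produced general cohomological obstructions (\cite{Dad}), stability after adding an auxiliary representation (\cite{Wil}), and estimates for pairs of almost commuting unitaries with vanishing Bott index, also in the presence of certain symmetries (\cite{DHK,Her2}). We are not aware of another proof covering the twelve groups.

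Our proof rests on two observations about the torus $T$ dual to the translation lattice. First, if a representation lifts over an open subset of $T$, then it is \emph{exactly} the direct sum of a representation which lifts and one whose support misses that subset (Lemma \ref{split}). Second, an orientation-reversing element places the functions on a rectangle in $T$ inside a subalgebra of $C^*(G)$ isomorphic to $C(\DD)$, where $\DD$ is the closed unit disc (Lemma \ref{mirror}). There Lin's theorem applies. So we split off two-dimensional pieces, then edges, and are left with a finite-dimensional algebra. No index has to be computed.

Lowering the dimension cell by cell is the strategy of \cite{ELP}, where it is carried out with amalgamated products. Cutting by localized spectral projections of nearby exact solutions is central to Herrera's work (\cite{Her1,Her2}). Our proof of Lin's theorem is that of Friis and R\o rdam (\cite{FR}), shortened because its one-dimensional step is already available to us.

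Part (i) is proved in \cite{ESS} from the structure theorem for virtually free groups (\cite{KPS}), which depends on Stallings' theorem, together with permanence results for amalgams and HNN extensions (see also \cite{GS}). We instead induce from the free subgroup and compress, which squares the defect. Iterating a quadratic improvement is an idea of Kazhdan (\cite{Kaz}, see also \cite{BOT,CGLT}). For the negative statements we use the same obstructions as \cite{ESS}, namely a winding number and the Fredholm index. Our proof of (ii) condenses theirs, and one induced representation replaces their separate examples in (iii). The further results of \cite{ESS}, on surface, nilpotent and Baumslag--Solitar groups and on Hilbert--Schmidt stability, are not revisited here.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stability for groups}

A \emph{representation} of a countable group $G$ in a unital $C^*$-algebra $B$ is a homomorphism $G\to\mathcal U(B)$. We identify it with the associated unital $*$-homomorphism $C^*(G)\to B$. Following \cite{ESS}, we say that $G$ is
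\begin{itemize}
\item \emph{$C^*$-stable} if, for ideals $J_1\subseteq J_2\subseteq\cdots$ of a separable $C^*$-algebra $B$, each $*$-homomorphism $C^*(G)\to B/\overline{\bigcup J_n}$ lifts to some $B/J_n$;
\item \emph{weakly $C^*$-stable} if, for separable $C^*$-algebras $B_n$, each $*$-homomorphism $C^*(G)\to\prod B_n/\bigoplus B_n$ lifts to $\prod B_n$;
\item \emph{matricially stable} if the last condition holds for matrix algebras $B_n$.
\end{itemize}
Each property implies the next. Lifting the image of $1$ to a projection and passing to its corner, one sees that it suffices to lift unital maps.

The letter $Q$ always denotes an algebra $\prod\M{k_n}/\bigoplus\M{k_n}$, and $[x_n]$ is the class of a sequence. We use the following basic consequences of functional calculus (see \cite{Lor}). Self-adjoint elements, projections, unitaries and finite systems of matrix units in $Q$ lift to objects of the same kind. Hence a $*$-homomorphism into $Q$ lifts if its domain is $C_0(\RR)$ or its range is finite-dimensional. A corner $PQP$ is again an algebra of the same form, and two projections lifting $P$ are, for large $n$, conjugate by unitaries tending to $1$. So if $P$ commutes with a representation $\phi$, and $P\phi$ and $(1-P)\phi$ both lift, then $\phi$ lifts.

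Let $H\le G$ have left coset representatives $t_1=1,t_2,\ldots,t_k$. A representation $\psi$ of $H$ in $B$ induces a representation of $G$ in $\M k(B)$, namely
\[
(\Ind\psi)(g)_{ij}=\begin{cases}\psi(t_i^{-1}gt_j),&t_i^{-1}gt_j\in H,\\0,&\text{otherwise.}\end{cases}
\]
Inducing a lift of $\psi$ gives a lift of $\Ind\psi$.

\subsection{The Voiculescu matrices}

Write $\{u,v\}=uvu^{-1}v^{-1}$ and $\omega_n=e^{2\pi i/n}$. The unitaries $\Omega_n,S_n\in\M n$ given by $\Omega_ne_j=\omega_n^je_j$ and $S_ne_j=e_{j+1}$, for $j\in\ZZ/n\ZZ$, satisfy $\{\Omega_n,S_n\}=\omega_n$. We recall the winding number argument of \cite{Kaz,EL}.

\begin{lemma}\label{wind}
Fix $k\geq1$, and let $u_n,v_n\in\M{kn}$ be unitaries with $\{u_n,v_n\}=\omega_n$. Then $[u_n]$ and $[v_n]$ do not have commuting normal lifts.
\end{lemma}
\begin{proof}
Diagonalizing such lifts and normalizing the eigenvalues, we get commuting unitary lifts $u_n',v_n'$. On the set of pairs of unitaries with $\|\{u,v\}-1\|<2$, the function $\Tr\log\{u,v\}$ is continuous. Its values lie in $2\pi i\ZZ$, as $\det\{u,v\}=1$. For large $n$ a short path in this set joins $(u_n,v_n)$, where the value is $2\pi ik$, to $(u_n',v_n')$, where it is $0$. This is impossible.
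\end{proof}

\section{Stability criteria}

\subsection{Virtually free groups}

Let $G$ be finitely generated, with a free subgroup $F$ of finite index $k$. Then $F$ has a finite basis and $G$ has a finite presentation $\langle S\mid R\rangle$, with $S\subseteq G$. The \emph{defect} of a map $u\colon S\to\mathcal U(B)$ is the maximum of $\|u(w)-1\|$ over the words $w\in R$.

\begin{lemma}\label{newton}
There are $C,\delta_0>0$, independent of $B$, with the following property. If $u\colon S\to\mathcal U(B)$ has defect $\delta\le\delta_0$, then there is $u'\colon S\to\mathcal U(B)$ of defect at most $C\delta^2$ with $\|u'(s)-u(s)\|\le C\delta$ for $s\in S$. Moreover $u'=u$ in every quotient of $B$ in which $u$ has defect zero.
\end{lemma}
\begin{proof}
Fix a word for each $g\in G$, the one-letter word if $g\in S$, and let $u_g$ be its value under $u$. Two fixed words representing the same element have values differing by $O(\delta)$. Here and below the constants may depend on the words and group elements involved, of which finitely many are needed, but not on $B$ or $u$.

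Let $\psi$ be the representation of $F$ sending each basis element $x$ to $u_x$, so that $\psi(h)=u_h+O(\delta)$ for $h\in F$. Put $\pi=\Ind\psi$, and let $\xi$ be the column with entries $k^{-1/2}u_{t_i}^*$. Then $\xi^*\xi=1$. When $t_i^{-1}gt_j\in F$ we have $\psi(t_i^{-1}gt_j)u_{t_j}^*=u_{t_i}^*u_g+O(\delta)$, so
\[
\pi(g)\xi=\xi u_g+O(\delta).
\]
Thus $v_g:=\xi^*\pi(g)\xi=u_g+O(\delta)$ and $\eta_g:=(1-\xi\xi^*)\pi(g)\xi=O(\delta)$. Since $\pi$ is a representation,
\[
v_1=1,\qquad v_{g^{-1}}=v_g^*,\qquad v_{gh}-v_gv_h=\eta_{g^{-1}}^*\eta_h=O(\delta^2).
\]
For small $\delta$ it follows that $v_s$ is invertible, that the unitary $u'(s)=v_s|v_s|^{-1}$ equals $v_s+O(\delta^2)$, and that $u'$ has defect $O(\delta^2)$. The construction commutes with quotient maps and gives $u'=u$ when $\delta=0$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\phi$ be a representation of $G$ in $B/\overline{\bigcup J_n}$, with $B$ unital. Lift each $\phi(s)$ to $B$. For large $n$ the lifts are almost unitary and almost satisfy the relations in $B/J_n$. Their unitary parts give a lift $u\colon S\to\mathcal U(B/J_n)$ of $\phi|_S$ with defect at most $\min(\delta_0,1/(2C))$. Apply Lemma \ref{newton} repeatedly. Each step at least halves the defect, so we obtain a Cauchy sequence of lifts of $\phi|_S$. Its limit has defect zero and defines a lift of $\phi$.
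\end{proof}

\subsection{Virtually abelian groups}

From now on $G$ is virtually $\ZZ^m$. Intersecting conjugates, we find a normal subgroup $N\cong\ZZ^m$ of finite index. Let $T$ be its dual torus, so that $C(T)=C^*(N)\subseteq C^*(G)$. Each element of $C^*(G)$ is uniquely a sum $\sum f_it_i$ over coset representatives, with $f_i\in C(T)$. The group $G$ acts on $T$ through a finite group $D$ of automorphisms, with $gfg^{-1}=f\circ g^{-1}$. A non-trivial automorphism of $T$ has a nowhere dense fixed set, so some $x_0\in T$ has trivial stabilizer in $D$.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Take a ball about $x_0$ whose $D$-translates are disjoint, and a compact subset $Y$ of it. Each $f\in C(Y)$ has a $D$-invariant extension $\tilde f\in C(T)$: extend $f$ with support in the ball and sum the translates. Given a unital $*$-homomorphism $\alpha\colon C(Y)\to\prod B_n/\bigoplus B_n$, compose it with restriction to $Y$ to get a representation of $N$, and induce to $G$. The result sends $\tilde f$ to $\alpha(f)\otimes1_k$, where $k=[G:N]$. If it lifts, then the elements $\alpha(f)\otimes1_k$ have commuting normal lifts.

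If $m\ge3$, let $Y$ be an embedded $2$-torus, and let $\alpha$ send its coordinates to $[\Omega_n]$ and $[S_n]$. By Lemma \ref{wind} there is no lift.

If $m\ge2$, let $Y\cong\DD$ and let each $B_n$ be the Toeplitz algebra. The weighted shifts $w_ne_j=\min(j/n,1)e_{j+1}$, $j\geq1$, satisfy $\|w_n^*w_n-w_nw_n^*\|\le2/n$, so we may put $\alpha(z)=[w_n]$. Each $w_n$ is a compact perturbation of the unilateral shift. Hence any operator at distance less than $1$ from $w_n\otimes1_k$ is Fredholm of index $-k$, and is not normal. Again there is no lift.
\end{proof}

\subsection{Splitting off a liftable summand}

The \emph{support} of a representation $\phi$ of $G$ is the closed $G$-invariant set $\supp\phi\subseteq T$ for which $\phi|_{C(T)}$ has kernel $C_0(T\setminus\supp\phi)$. If $N\le H\le G$ and $U\subseteq T$ is open and $H$-invariant, we write $I(U,H)$ for the ideal of $C^*(H)$ spanned by the products $fh$, with $f\in C_0(U)$ and $h\in H$.

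\begin{lemma}\label{split}
Let $U$ and $H$ be as above, with $gU\cap U=\emptyset$ for $g\in G\setminus H$. Let $\phi$ be a representation of $G$ in $Q$ whose restriction to $I(U,H)$ lifts. Then there is a projection $P\in Q$ commuting with $\phi$ such that $P\phi$ lifts and
\[
\supp\big((1-P)\phi\big)\subseteq(\supp\phi)\setminus GU.
\]
\end{lemma}
\begin{proof}
Let $\psi_n\colon I(U,H)\to\M{k_n}$ be the components of a lift. As a representation of an ideal, $\psi_n$ extends to a possibly non-unital $*$-homomorphism on $C^*(H)$. Choose an $H$-invariant $f\ge0$ in $C(T)$ with $\{f>0\}=U$, and write $\phi(g)=[u_n(g)]$ for $g\in G$. As $fgf=0$ for $g\notin H$, each of the countably many sequences
\[
\|(u_n(h)-\psi_n(h))\psi_n(f)\|\quad(h\in H),\qquad
\|\psi_n(f)u_n(g)\psi_n(f)\|\quad(g\notin H)
\]
tends to zero. Choose $\delta_n>0$ tending to zero so slowly that each of them is $o(\delta_n^2)$.

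Let $p_n$ be the spectral projection of $\psi_n(f)$ for $[\delta_n,\infty)$, and put $p=[p_n]$. Then $p_n$ commutes with $\psi_n(H)$, and $p_n=\psi_n(f)b_n=b_n\psi_n(f)$ for some $b_n$ with $\|b_n\|\le\delta_n^{-1}$. Therefore
\[
\phi(h)p=[\psi_n(h)p_n]\quad(h\in H),\qquad p\phi(g)p=0\quad(g\notin H).
\]
The first identity and its adjoint show that $p$ commutes with $\phi(H)$, and that $(p_n\psi_n)$ lifts $p\phi|_H$. The second shows that the elements $\phi(t_i)p\phi(t_j)^*$ are matrix units, where $t_1,\ldots,t_k$ represent $G/H$. Conjugation by $\phi(G)$ permutes the diagonal ones, so
\[
P=\sum_i\phi(t_i)p\phi(t_i)^*
\]
is a projection commuting with $\phi$. The matrix units identify $PQP$ with $\M k(pQp)$ and $P\phi$ with $\Ind(p\phi|_H)$. Since the matrix units lift, so does $P\phi$.

Finally $\|(1-p_n)\psi_n(f)\|\le\delta_n$, whence $(1-P)\phi(f)=0$. So the support of $(1-P)\phi$ misses $U$, and by invariance it misses $GU$.
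\end{proof}

\section{Crystallographic groups}

Parts (i) and (ii) of Theorem \ref{main} leave only matricial stability in dimension two to be decided. Let $G$ be a wallpaper group, that is, a discrete cocompact group of isometries of the plane, and let $N$ be its full lattice of translations. Then $T=\RR^2/\Lambda$, where $\Lambda$ is the dual lattice. Each element of $G$ acts on the flat torus $T$ isometrically, by its linear part, and $D=G/N$. By a \emph{graph} we mean the image in $T$ of a finite union of compact line segments.

\subsection{Representations supported on a graph}

The next statement could be deduced from the one-dimensional theory in \cite{ELP}, but Lemma \ref{split} gives it directly.

\begin{proposition}\label{graph}
Let $G$ be any wallpaper group. A representation $\phi$ of $G$ in $Q$ lifts if its support is contained in a graph.
\end{proposition}
\begin{proof}
Let $X\supseteq\supp\phi$ be a $G$-invariant graph. Choose a finite invariant set of vertices which cuts $X$ into straight open edges, and then add the midpoints of these edges as new vertices. An element of $G$ which preserves one of the resulting open edges $E$ cannot exchange its ends, so it fixes $E$ pointwise. Its linear part is then the identity or the reflection fixing the direction of $E$. Hence the stabilizer $H$ of $E$ is either $N$ or of the form $N\cup rN$. The open set
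\[
U=\{x\in T: d(x,E)<d(x,X\setminus E)\}
\]
is $H$-invariant, is disjoint from $gU$ for $g\notin H$, and satisfies $U\cap X=E$. We claim that $\phi$ lifts on $I(U,H)$.

If $H=N$, this restriction factors through $C_0(E)\cong C_0(\RR)$, so it lifts. Otherwise $r^2\in N$ is a unitary function on $T$, and has a continuous square root $\sigma$ on the interval $E$. The map
\[
I(U,H)\to C_0(E)\oplus C_0(E),\qquad f+f'r\mapsto(f+\sigma f',\,f-\sigma f')|_E
\]
is a surjective $*$-homomorphism. On its kernel $f$ and $f'$ vanish on $X$, so the restriction of $\phi$ factors through it. We must thus lift two $*$-homomorphisms $\alpha,\beta\colon C_0(E)\to Q$ with orthogonal ranges, keeping the ranges orthogonal. Take a strictly positive $f\in C_0(E)$ and lift $\alpha(f)-\beta(f)$ to self-adjoint matrices. Their spectral projections for $(0,\infty)$ define a projection $q\in Q$ with $q\alpha(f)=\alpha(f)$ and $q\beta(f)=0$. Lifting $\alpha$ in the corner of $q$ and $\beta$ in the corner of $1-q$ proves the claim.

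By Lemma \ref{split} we may split off a liftable summand and remove $E$ from the support. After doing so for each edge in turn, we are left with a representation of finite support. Its range is finite-dimensional, so it lifts too.
\end{proof}

\begin{corollary}[Lin, \cite{Lin}]\label{lin}
Every unital $*$-homomorphism $C(\DD)\to Q$ lifts.
\end{corollary}
\begin{proof}
We follow \cite{FR}. If $y\in Q$ is normal, polar decomposition of matrices gives $y=w|y|$ with $w$ unitary. Since $w|y|^2w^*=yy^*=|y|^2$, the two factors commute. So $w(|y|+\eta)$ is normal and invertible for $\eta>0$, and it tends to $y$ as $\eta\to0$. Apply this to translates of $y$ by scalars, one after another. As invertibility is an open condition, any finite set can be removed from the spectrum by an arbitrarily small perturbation which preserves normality.

Now let $y=[y_n]$ be a normal contraction, and tile the plane by squares of side $\epsilon$. There is a normal $y'$ within $\epsilon$ of $y$ whose spectrum contains none of the centres, since only finitely many of them are relevant. Projecting each square from its centre onto its boundary, we obtain by functional calculus a normal $y''$ within $2\epsilon$ of $y$ whose spectrum lies in a finite union of segments. Enclose this spectrum in the interior of a large square, and identify opposite sides to get a torus. Then $f\mapsto f(y'')$ is a representation of $\ZZ^2$ supported on a graph, so $y''$ has a normal lift by Proposition \ref{graph}.

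Hence the distance from $y_n$ to the normal matrices has upper limit at most $2\epsilon$. As $\epsilon$ is arbitrary, $y$ has a normal lift. After rescaling, this lift is a contraction.
\end{proof}

\subsection{The role of orientation}

The projection $q$ in the next proof is modelled on those of Rieffel (\cite{Rie}).

\begin{lemma}\label{mirror}
Suppose that some $r\in G$ reverses orientation. Then there are open sets $W_0,\ldots,W_3\subseteq T$, covering the complement of a graph, such that each $C_0(W_j)$ lies in a unital $C^*$-subalgebra of $C^*(G)$ isomorphic to $C(\DD)$.
\end{lemma}
\begin{proof}
Choose linear coordinates in which $r$ acts on $T=\RR^2/\Lambda$ by $(a,b)\mapsto(a,-b)$. If $(a,b)\in\Lambda$, then $(2a,0)$ and $(0,2b)$ lie in $\Lambda$. So after rescaling the axes, $\Lambda$ has a basis of the form $(0,1),(1,\beta)$. Each open unit square with sides parallel to the axes then embeds in $T$, and its closure covers $T$. Put
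\[
W_j=(0,1)\times\big(\tfrac j4,\tfrac{j+1}4\big)\subseteq T,\qquad j=0,1,2,3.
\]
These sets cover the complement of a graph. Each of them is the top or bottom quarter of one of the two squares
\[
V=(0,1)\times\big(b_0-\tfrac12,b_0+\tfrac12\big)\subseteq T,\qquad b_0\in\{0,\tfrac12\},
\]
and $r$ acts on $V$ as the reflection in the line $b=b_0$. Fix $W=W_j$ and its square $V$. For a function $f$ on $V$ write $\check f=f\circ r$.

The element $r^2\in N$ is an $r$-invariant character of $T$, so $r^2=e^{i\kappa a}$ for some real $\kappa$. Both $r$ and the bounded continuous functions on $V$ are multipliers of $I=I(V,N\cup rN)$. The unitary multiplier $s=e^{-i\kappa a/2}r$ satisfies
\[
s^2=1,\qquad sf=\check fs.
\]
Choose a continuous $c\colon V\to[0,1]$ with $c^2+\check c^2=1$ and $c=1$ on $W$, for instance by letting $c^2$ be affine in $b$ between $rW$ and $W$. Since
\[
(1+s)c^2(1+s)=(c^2+\check c^2)(1+s)=1+s,
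\]
the multiplier $q=c(1+s)c=c^2+c\check cs$ is a projection. It commutes with $r$-invariant functions, so
\[
\theta\colon\{f\in C_0(V):f=\check f\}\to I,\qquad\theta(f)=fq,
\]
is a $*$-homomorphism. It is injective, because $fq=0$ gives $fc^2=0$, and then also $f\check c^2=0$. For $f\in C_0(W)$ we have $\theta(f+\check f)=f$, as $c=1$ on $W$ and $c=0$ on $rW$. Thus the range of $\theta$ contains $C_0(W)$.

Finally, the spectrum of the domain of $\theta$ is $(0,1)\times[0,\frac12)$, whose one-point compactification is a closed disc. So the range of $\theta$ and the unit span a copy of $C(\DD)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Suppose first that some element of $G$ reverses orientation, and let $\phi$ be a representation of $G$ in $Q$. With $x_0$ a point of trivial stabilizer in $D$, consider the Dirichlet domain
\[
\Delta=\{x\in T:d(x,x_0)<d(x,gx_0)\text{ for all }g\in G\setminus N\}.
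\]
Its $D$-translates are disjoint and cover the complement of a graph. Put $U_j=\Delta\cap W_j$. By Lemma \ref{mirror} and Corollary \ref{lin}, every representation of $G$ in a corner of $Q$ lifts on $C_0(U_j)=I(U_j,N)$. We may therefore apply Lemma \ref{split}, with $H=N$, to $U_0,\ldots,U_3$ in turn. This writes $\phi$ as the direct sum of four liftable representations and one whose support misses $\bigcup_jGU_j$. The last summand is supported on a graph, and lifts by Proposition \ref{graph}. Hence $\phi$ lifts.

Suppose now that $G$ preserves orientation, so that it acts on $N=\ZZ^2$ by matrices of determinant $1$. Let $\psi(i,j)=[\Omega_n^iS_n^j]$, a representation of $N$ in $\prod\M n/\bigoplus\M n$. Then $\Ind\psi$ sends the two generators of $N$ to the classes of
\[
u_n=\bigoplus_{l=1}^k\Omega_n^{a_l}S_n^{c_l},\qquad v_n=\bigoplus_{l=1}^k\Omega_n^{b_l}S_n^{d_l},
\]
where $\left(\begin{smallmatrix}a_l&b_l\\c_l&d_l\end{smallmatrix}\right)$ is the matrix of $x\mapsto t_l^{-1}xt_l$ on $N$. On each block the commutator $\{u_n,v_n\}$ equals $\omega_n^{a_ld_l-b_lc_l}=\omega_n$. By Lemma \ref{wind}, $\Ind\psi$ does not lift.
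\end{proof}

\section{Open questions}

The method leaves two matters unsettled.

\begin{enumerate}
\item What is the best rate of stability for the twelve stable wallpaper groups?\\[3mm]
\emph{Lemma \ref{newton} gives a linear rate for virtually free groups. The choice of $\delta_n$ in Lemma \ref{split} gives no rate, but the estimates in \cite{DHK,Her2} suggest a power of the defect.}

\item Can all virtually $\ZZ^2$ groups be treated as directly?\\[3mm]
\emph{Lemma \ref{split} holds for these groups. However, when $G/N$ does not act faithfully on $N$, one has to lift $I(U,H)$ with $H$ the centralizer of $N$, and Lemma \ref{mirror} does not provide this.}
\end{enumerate}

\end{document}
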